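\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorems}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Hone}{H_{\omega_1}}
\newcommand{\Htwo}{H_{\omega_2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\rank}{rank}

\title{A direct route to synonymy in weak set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freire and Hamkins showed that set theory admits nontrivial bi-interpretations once either power set or replacement is given up. We give a short, self-contained proof of all their main theorems. The consistency of a synonymy between $\Hone$ and $\Htwo$, previously derived from Harrington's theorem on Martin's axiom and projective well-orders, is obtained by iterating a single kind of $\sigma$-centered forcing, with one $\Delta$-system argument for the verification. For Zermelo set theory, the growth-rate models of Mathias are replaced by the sets whose transitive closure omits an iterated singleton. All the resulting bi-interpretations are parameter-free synonymies.
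\end{abstract}

\maketitle

\section{Introduction}

A model of $\ZF$ can describe many other models of $\ZF$, but it cannot be definably recovered from any that differ from it. This is the content of a theorem of Enayat \cite{Enayat}, which followed work of Visser \cite{Visser} on arithmetic. Call a theory \emph{tight} if its bi-interpretable extensions in the same language always coincide, and \emph{semantically tight} if its bi-interpretable models are always isomorphic. Call it \emph{solid} if two of its models are isomorphic as soon as each interprets the other and one of them is definably isomorphic to the resulting copy of itself. Solidity implies semantic tightness, and Enayat's theorem gives $\ZF$ all three properties.

How much of $\ZF$ does this require? Freire and Hamkins considered Zermelo set theory $\Z$, which lacks replacement, and the theory $\ZFCm$, which lacks power set and is axiomatized with collection and the well-ordering principle \cite{GHJ}.

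\begin{main}[Freire and Hamkins \cite{FH}]\
\begin{enumerate}
\item Solidity fails for $\ZFCm$.
\item So does semantic tightness, as witnessed by two well-founded models.
\item If $\ZFC$ is consistent, then so is $\ZFC$ with the assertion that $\langle\Hone,\in\rangle$ and $\langle\Htwo,\in\rangle$ are synonymous, and in particular bi-interpretable.
\item Tightness fails for $\ZFCm$.
\item Semantic tightness, and with it solidity, fails for $\Z$, as witnessed by two well-founded models.
\item Each model of $\ZF$ has a transitive inner model that is bi-interpretable with it, satisfies $\Z$, and violates replacement.
\item Tightness fails for $\Z$.
\end{enumerate}
\end{main}

The deepest of these is the synonymy in statement (3). Almost disjoint coding lets reals stand for the members of $\Htwo$, but each member has many codes, and for a synonymy this redundancy must be removed. No general principle removes it, since Meadows \cite{Meadows} has shown that $\ZFCm$ with every set countable does not eliminate imaginaries. At Goldberg's suggestion, Freire and Hamkins select codes by quoting Harrington's theorem \cite{Harrington} that $\mathrm{MA}+\neg\mathrm{CH}$ is consistent with a projective well-order of the reals. For Zermelo set theory they quote the slim models of Mathias \cite{Mathias}. Later proofs of non-tightness \cite{FW,EL,GM} exploit restrictions on separation or comprehension, and so do not address these two theories.

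Our purpose is to prove the Main Theorems without the results of Harrington or Mathias. The principal observation is that the forcing which produces the codes can also be used to select among them. It makes a prescribed set of reals meager, and when applied to mutually Cohen reals it has no such effect on an uncountable set almost disjoint from the prescribed ones. We can therefore record every subset of $\omega_1$ in the pattern of meager and nonmeager sets along a constructible almost disjoint family. This needs no second coding device, and Martin's axiom plays no part.

We assume only textbook facts, as in \cite{Kunen}: the basic theory of $L$, reflection, the product and $\Delta$-system lemmas, and finite support iteration of c.c.c.\ forcing. Statement (3) follows from theorems \ref{thm:forcing} and \ref{thm:H}. Statements (1), (2) and (4) are theorem \ref{thm:ZFCm}, and statements (5)--(7) are theorem \ref{thm:Z}.

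\section{Synonymy in models and in theories}

Throughout, \emph{definable} means definable without parameters, and transitive sets and classes carry the true membership relation. An interpretation presents one structure as a definable quotient of a definable structure in another. Interpretations in both directions form a \emph{bi-interpretation} when each structure defines the isomorphism onto the copy of itself obtained by composing them. For theories, fixed formulas must do this in all models.

\begin{definition}
Models $M$ and $N$ are \emph{synonymous} if there is a bijection $h:N\to M$ such that $h$ carries $\in^N$ to a relation definable in $M$, and $h^{-1}$ carries $\in^M$ to a relation definable in $N$.
\end{definition}

This gives a bi-interpretation with full domains and true equality, in which both composite isomorphisms are the identity. It is thus a bi-interpretation synonymy in the sense of \cite{FH}. One criterion will serve for all our examples. The use of the Cantor--Schr\"oder--Bernstein construction for this purpose comes from \cite{FV} and \cite{FH}.

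\begin{lemma}\label{lem:criterion}
Let $M\subseteq N$ be transitive sets or classes, with every finite subset of $N$ belonging to $N$. Then $M$ and $N$ are synonymous, provided that
\begin{enumerate}
\item[(a)] $M$ and some injection $j:N\to M$ are definable in $N$; and
\item[(b)] there is a surjection $\pi:D\to N$, with $D\subseteq M$, such that $M$ defines $D$ and the relations $\pi(a)\in\pi(b)$ and $\pi(a)=x$, for $a,b\in D$ and $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By extensionality, $M$ also defines $\pi(a)=\pi(b)$. Letting quantifiers range over $D$, it defines $N\models\varphi(\pi(a_1),\dots,\pi(a_n))$ for each formula $\varphi$. Since it defines $\pi(a)=x$ as well, every $N$-definable relation on $M$ is definable in $M$.

Using finite sequences, $N$ defines $O=\bigcup_{n<\omega}j^n[N\setminus M]$. Let $h$ agree with $j$ on $O$ and with the identity elsewhere. As $j[O]=O\cap M$ and $N\setminus O=M\setminus O$, this is an $N$-definable bijection from $N$ to $M$. Both transported membership relations are therefore definable in $N$, and the one on $M$ is definable in $M$ by the first paragraph.
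\end{proof}

\begin{lemma}\label{lem:theories}
If $M\models S$ and $N\models T$ are synonymous, then there are bi-interpretable theories $S'\supseteq S$ and $T'\supseteq T$, true in $M$ and $N$ respectively. They are computably axiomatizable if $S$ and $T$ are.
\end{lemma}

\begin{proof}
Let $\varepsilon$ and $\delta$ define the transported relations in $M$ and $N$, respectively. With superscripts denoting substitution for $\in$, put
\begin{align*}
S'&=S+T^\varepsilon+\forall x,y\,\bigl(x\in y\leftrightarrow\delta^\varepsilon(x,y)\bigr),\\
T'&=T+S^\delta+\forall x,y\,\bigl(x\in y\leftrightarrow\varepsilon^\delta(x,y)\bigr).
\end{align*}
These hold in $M$ and $N$. In any model of $S'$, the formula $\varepsilon$ defines a model of $T$ on the same domain, from which $\delta$ recovers the original relation. That model therefore satisfies $T'$. The other direction is symmetric.
\end{proof}

\section{Meager sets can record the power set of $\omega_1$}

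All the forcing we need is contained in the next theorem. Here a \emph{real} is a member of $2^\omega$, a \emph{string} is a member of $2^{<\omega}$, and $[s]$ is the set of reals extending the string $s$.

\begin{theorem}\label{thm:forcing}
In some c.c.c.\ forcing extension of $L$,
\begin{enumerate}
\item[(i)] $\Hone$ defines a sequence of reals $\langle y_\xi\mid\xi<\omega_1\rangle$ such that every subset of $\omega_1$ has the form $\{\xi\mid y_\xi\in F\}$ for an $F_\sigma$ set $F$; and
\item[(ii)] $\Htwo$ defines an enumeration $\langle A_\beta\mid\beta<\omega_2\rangle$ of $P(\omega_1)$, possibly with repetitions.
\end{enumerate}
\end{theorem}

We begin with the usual construction of a strong Luzin set (compare \cite{Todorcevic}). Working in $L$, define $W_\xi$ and $x_\xi$ by recursion on $\xi<\omega_1$. Let $W_\xi$ be the least countable level of $L$ that satisfies $\ZFCm$ and has $\langle(W_\eta,x_\eta)\mid\eta<\xi\rangle$ as an element, and let $x_\xi$ be the $<_L$-least Cohen real over $W_\xi$. The recursion is definable in $L_{\omega_1}$, the $x_\xi$ are distinct, and the $W_\xi$ increase to $L_{\omega_1}$. Put $X=\{x_\xi\mid\xi<\omega_1\}$.

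\begin{lemma}\label{lem:cohen}
In $L$, suppose that $I\subseteq X$ is uncountable, $k<\omega$, and $z_x\in(X\setminus\{x\})^k$ for each $x\in I$. Then for some $a\in I$ and some string $t$, the closure of $\{(x,z_x)\mid x\in I\}$ includes $[t]\times\{z_a\}$.
\end{lemma}

\begin{proof}
The closure has a code in some $W_\delta$. Choose $a=x_\xi\in I$ with $\xi\geq\delta$. Members of $X$ with index below $\delta$ lie in $W_\delta$. Any finitely many of the others, taken in order of index, are successively Cohen generic over $W_\delta$, and hence mutually generic by the product lemma. So $a$ is Cohen over $W_\delta[z_a]$. The section of the closure at $z_a$ is a closed set coded in that model and containing $a$. It must therefore have nonempty interior.
\end{proof}

Our one forcing notion is Silver's form of almost disjoint coding; see \cite{Miller}. For $C\subseteq X$, let $\QQ(C)$ consist of the finite subsets of $\omega\times(2^{<\omega}\cup C)$ containing no clash, ordered by reverse inclusion. A \emph{clash} consists of two pairs $(n,s)$ and $(n,x)$, where the string $s$ is an initial segment of the real $x$. Finitely many conditions with the same string pairs have their union as a common extension, so $\QQ(C)$ is $\sigma$-centered.

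\begin{lemma}\label{lem:silver}
$\QQ(C)$ adds a meager $F_\sigma$ set $F$ with $F\cap X=C$.
\end{lemma}

\begin{proof}
Let $U_n$ be the union of the sets $[s]$ for which $(n,s)$ appears in the generic filter, and let $F=2^\omega\setminus\bigcap_nU_n$. Given a condition, any string can be extended to a string $s$ that is an initial segment of none of its reals, and then $(n,s)$ can be added. So each $U_n$ is dense. If $x\in X\setminus C$, we can add $(n,x\res m)$ for large $m$, so $x$ lies in every $U_n$. If $x\in C$, we can add $(n,x)$ for an unused $n$, which forces $x\notin U_n$.
\end{proof}

Let $\PP\in L$ be a finite support iteration $\langle\PP_\alpha,\QQ(\dot C_\alpha)\mid\alpha<\omega_2\rangle$, where $\dot C_\alpha$ names a subset of $X$. It is c.c.c. We use only conditions $p$ in which every $p(\alpha)$ is (the check name of) an actual finite set, empty off the support. These are dense, by induction on the largest coordinate $\alpha$ of the support: extend $p\res\alpha$ to decide $p(\alpha)$, and apply the induction hypothesis to that extension. Two such conditions are compatible whenever their coordinatewise union $r$ has no clash at any coordinate. Indeed, by induction $r\res\alpha$ extends both restrictions, and so forces the reals of $r(\alpha)$ into $\dot C_\alpha$.

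The following lemma is the heart of the proof.

\begin{lemma}\label{lem:preserve}
Let $G\subseteq\PP$ be generic over $L$, and let $B\in L$ be an uncountable subset of $X$. If in $L[G]$ every $B\cap C_\alpha$ is countable, then $B$ is nonmeager in $L[G]$.
\end{lemma}

\begin{proof}
Otherwise some condition $p$ forces that every $B\cap\dot C_\alpha$ is countable, and that $\dot K$ is a nowhere dense set with $B\cap\dot K$ uncountable. Work in $L$. There is an uncountable $I\subseteq B$ with conditions $p_x\leq p$ forcing $x\in\dot K$, for $x\in I$. By shrinking $I$, we arrange three things.
\begin{enumerate}
\item The supports of the $p_x$ form a $\Delta$-system with root $R$.
\item The real $x$ does not occur in $p_x(\alpha)$ for $\alpha\in R$. Such an occurrence would make $p_x$ force $x\in\bigcup_{\alpha\in R}(B\cap\dot C_\alpha)$. By the c.c.c., $p$ forces this union into a fixed countable set in $L$, which we remove from $I$.
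\item On $R$, the conditions differ only in their reals. That is, there are a fixed list $\langle(\alpha_i,n_i)\mid i<k\rangle$ in $R\times\omega$ and tuples $z_x\in X^k$ such that, for $\alpha\in R$, the set $p_x(\alpha)$ consists of string pairs independent of $x$, together with the pairs $(n_i,z_x(i))$ for which $\alpha_i=\alpha$. This is possible because there are only countably many choices for the list and the string pairs.
\end{enumerate}
By (2), lemma \ref{lem:cohen} applies and supplies $a$ and $t$. Since $\dot K$ is forced to be nowhere dense, there are $q\leq p_a$ and a string $u\supseteq t$ with $q\Vdash[u]\cap\dot K=\varnothing$. Let $m$ bound the lengths of the strings in $q$. By the choice of $a$ and $t$, the reals $x\in I\cap[u]$ satisfying
\[
z_x(i)\res m=z_a(i)\res m\quad\text{for all }i<k
\]
are dense in $[u]$, so there are infinitely many of them. By (1), we may choose one for which the supports of $p_x$ and $q$ meet only in $R$.

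We claim that $p_x$ and $q$ are compatible. On $R$, the string pairs of $p_x$ are those of $p_a$, and so are already in $q$. A clash in the union must therefore be between some $(n_i,z_x(i))$ and a pair $(n_i,s)\in q(\alpha_i)$. But $s$ has length at most $m$, so it is also an initial segment of $z_a(i)$. Since $(n_i,z_a(i))\in q(\alpha_i)$, this would be a clash within $q$. The claim follows, and a common extension of $p_x$ and $q$ forces $x\in[u]\cap\dot K$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:forcing}]
In $L$, list $2^{<\omega_1}$ as $\langle t_\xi\mid\xi<\omega_1\rangle$ and $2^{\omega_1}$ as $\langle f_\alpha\mid\alpha<\omega_2\rangle$, both in $<_L$-increasing order. Set
\[
y_\xi=x_{2\xi},\qquad B_\alpha=\{x_{2\xi+1}\mid t_\xi\subseteq f_\alpha\}.
\]
The sets $B_\alpha$ are uncountable, have pairwise countable intersections, and contain no $y_\xi$. The two sequences are definable in $L_{\omega_1}$ and $L_{\omega_2}$, respectively. Hence they are definable in the $\Hone$ and $\Htwo$ of any c.c.c.\ extension, by relativization to $L$.

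We now specify the iteration. At stage $\alpha$, bookkeeping provides a $\PP_\alpha$-name for a set $A_\alpha\subseteq\omega_1$, in such a way that every subset of $\omega_1$ in the final model is some $A_\alpha$. The usual bookkeeping suffices: each $\PP_\alpha$ with $\alpha<\omega_2$ has a dense subset of size at most $\aleph_1$, giving $\aleph_2$ nice names to consider, and by the c.c.c.\ every subset of $\omega_1$ appears before stage $\omega_2$. Write $\alpha=\omega_1\cdot\beta+\eta$ with $\eta<\omega_1$. Since $\beta\leq\alpha$, the set $A_\beta$ is available, and we force with $\QQ(C_\alpha)$, where
\[
C_\alpha=
\begin{cases}
\{y_\xi\mid\xi\in A_\alpha\}\cup B_\alpha&\text{if }\eta\in A_\beta,\\
\{y_\xi\mid\xi\in A_\alpha\}&\text{if }\eta\notin A_\beta.
\end{cases}
\]
By lemma \ref{lem:silver}, the $F_\sigma$ set added at stage $\alpha$ witnesses (i) for $A_\alpha$. If $\eta\in A_\beta$, this set also covers $B_\alpha$, which is therefore meager in the final model. If $\eta\notin A_\beta$, then $B_\alpha$ has countable intersection with every $C_\gamma$, and so is nonmeager by lemma \ref{lem:preserve}. Thus in the final model
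\[
A_\beta=\{\eta<\omega_1\mid B_{\omega_1\cdot\beta+\eta}\text{ is meager}\}.
\]
Meagerness is expressible in $\Htwo$ by quantifying over codes for sequences of dense open sets, so this proves (ii).
\end{proof}

Recording information by destroying selected members of a definable family is the standard strategy for forcing definable well-orders; see \cite{Harrington,FF}. Harrington's paper, which also controls the unintended effects of almost disjoint coding, is the closest precedent, and Fleissner and Miller \cite{FM} give related preservation arguments for forcing that makes sets relatively $F_\sigma$. The saving here comes from using meagerness as the record, so that the same iterand serves for both (i) and (ii).

\section{Solidity and tightness fail for $\ZFCm$}

We follow the plan of \cite{FH}, representing sets by well-founded relations on $\omega_1$, representing those by subsets of $\omega$, and taking least codes.

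\begin{theorem}\label{thm:H}
If {\rm(i)} and {\rm(ii)} of theorem \ref{thm:forcing} hold, then $\Hone$ and $\Htwo$ are synonymous.
\end{theorem}

\begin{proof}
We verify the hypotheses of lemma \ref{lem:criterion}. Let $F_c$ be the $F_\sigma$ set coded in a standard way by $c\subseteq\omega$, let $\Gamma$ be the G\"odel pairing function on $\omega_1$, and put
\[
\eta\mathrel{R_c}\xi\iff y_{\Gamma(\eta,\xi)}\in F_c.
\]
By (i), this is definable in $\Hone$ as a relation of $c$, $\eta$ and $\xi$, and every binary relation on $\omega_1$ is some $R_c$. The set $D$ of those $c$ for which $R_c$ is well founded is also definable there, since $\Hone$ contains all $\omega$-sequences of countable ordinals. For $c\in D$, define by recursion
\[
\pi_c(\xi)=\{\pi_c(\eta)\mid\eta\mathrel{R_c}\xi\},\qquad\pi(c)=\pi_c(0).
\]
The range of $\pi_c$ is transitive and has size at most $\aleph_1$, so $\pi$ maps $D$ into $\Htwo$. Given $x\in\Htwo$, take a surjection $f:\omega_1\to\TC(\{x\})$ with $f(0)=x$, and take $c$ with $R_c=\{(\eta,\xi)\mid f(\eta)\in f(\xi)\}$. Then $\pi_c=f$, so $\pi$ is onto.

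We have $\pi_c(\xi)=\pi_d(\eta)$ exactly when $(\xi,\eta)$ belongs to a \emph{bisimulation}. This is a relation $E$ on $\omega_1$ such that, whenever $\mu\mathrel E\nu$, every $R_c$-predecessor of $\mu$ is matched by $E$ with an $R_d$-predecessor of $\nu$, and vice versa. Indeed, equality of values is a bisimulation, and by well-founded induction a bisimulation matches only points of equal value. Since $E$ is itself some $R_e$, the relation $\pi_c(\xi)=\pi_d(\eta)$ is definable in $\Hone$. So too is $\pi(c)\in\pi(d)$, which says that $\pi_c(0)=\pi_d(\eta)$ for some $\eta\mathrel{R_d}0$. Finally, for $x\in\Hone$, we have $\pi(c)=x$ exactly when there are $d\in D$ and a surjection $f:\omega\to\TC(\{x\})$ with
\[
f(0)=x,\qquad R_d=\{(m,n)\in\omega\times\omega\mid f(m)\in f(n)\},\qquad\pi(c)=\pi(d).
\]
This establishes (b).

For (a), note that $\Htwo$ defines $\Hone$, and that it defines $\pi$ because it contains each function $\pi_c$. Let $j(x)=A_\beta$ for the least $\beta$ such that $A_\beta\in D$ and $\pi(A_\beta)=x$. This is an injection into $\Hone$, definable in $\Htwo$ by (ii).
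\end{proof}

With theorem \ref{thm:forcing}, this proves statement (3). The remaining claims about $\ZFCm$ follow outright in $\ZFC$.

\begin{theorem}\label{thm:ZFCm}
There are synonymous, nonisomorphic countable transitive models of $\ZFCm$. The theory $\ZFCm$ is neither solid, nor semantically tight, nor tight.
\end{theorem}

\begin{proof}
The assertion that $\Hone$ and $\Htwo$ are synonymous models of $\ZFCm$ is a single sentence about satisfaction in set structures. A finite fragment of $\ZFC+V=L$ suffices to force it, together with any given finite part of $\ZFC$. By reflection in $L$, that fragment has a countable transitive model. Form the generic extension of this model, and let $M$ and $N$ be its $\Hone$ and $\Htwo$. Satisfaction is absolute, so these really are synonymous models of $\ZFCm$.

The sentence $\sigma$ asserting that every set is countable holds in $M$ and fails in $N$, so the models are not isomorphic. Lemma \ref{lem:theories}, applied to $\ZFCm+\sigma$ and $\ZFCm+\neg\sigma$, gives distinct consistent bi-interpretable extensions of $\ZFCm$.
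\end{proof}

\section{Solidity and tightness fail for Zermelo set theory}

In this section we work in $\ZF$.

\begin{theorem}\label{thm:Z}\
\begin{enumerate}
\item Every model of $\ZF$ is synonymous with one of its transitive inner models that satisfies $\Z$ and violates replacement.
\item $V_{\omega^2}$ is synonymous with a transitive model of $\Z$ not isomorphic to it. So $\Z$ is neither semantically tight nor solid.
\item $\Z$ is not tight.
\end{enumerate}
\end{theorem}

Let $N$ be either $V$ or $V_{\omega^2}$. Both satisfy $\Z$ and are closed under transitive closure. Define $e_0=2$ and $e_{n+1}=\{e_n\}$, and call a set \emph{thin} if it is transitive and omits some $e_n$. Put
\[
M=\{x\in N\mid x\text{ is a subset of a thin set}\}.
\]
It is classical that Zermelo's axioms need not collect a sequence of iterated singletons into a set (see \cite{Uzquiano}), and building inner models as unions of suitable transitive sets is the method of \cite{Mathias}. We start from $2$ so that $M$ also satisfies Zermelo's original form of the axiom of infinity.

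\begin{lemma}\label{lem:thin}
$M$ is a transitive model of $\Z$ containing all ordinals of $N$ and closed under subsets and transitive closure. Replacement fails in $M$. So does the sentence $\tau$, true in $N$, that some set contains $2$ and is closed under singletons.
\end{lemma}

\begin{proof}
A transitive set $t$ omitting $e_n$ omits all later terms, so the union of two thin sets is thin. Moreover $P(t)$ is transitive and omits $e_{n+1}$, and every ordinal omits $e_1=\{2\}$. Now any $x,y\in M$ are subsets of a single thin set $t$. The members and subsets of $x$, as well as $\bigcup x$ and $\TC(x)$, are subsets of $t$, while $\{x,y\}$ and $P(x)$ are subsets of $P(t)$. So $M$ is transitive, contains $\omega$, and is closed under all these operations. This gives $\Z$, including foundation and the $\in$-induction scheme.

The function $n\mapsto e_n$ is definable in $M$ from its finite initial segments, but no member of $M$ contains all its values. Hence replacement and $\tau$ both fail. In $N$, the set $V_\omega$ witnesses $\tau$.
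\end{proof}

To copy $N$ into $M$, we insert $\omega$ into every set, hereditarily. This is a variant of the Zermelo tower of \cite{Mathias,FH}.

\begin{lemma}\label{lem:copy}
$M$ and $N$ are synonymous.
\end{lemma}

\begin{proof}
Define by $\in$-recursion
\[
j(x)=\{\omega\}\cup\{j(y)\mid y\in x\}.
\]
No value of $j$ equals $\omega$, since every value has $\omega$ as a member. It follows by $\in$-induction that $j$ is injective, and hence that $j(y)\in j(x)$ if and only if $y\in x$. Also $\rank j(x)=\omega+1+\rank x$, so $j(x)\in N$ if and only if $x\in N$.

If $t\in N$ is transitive, then so is $j[t]\cup(\omega+1)$. This set omits $e_1$, which is not an ordinal and does not have $\omega$ as a member. Thus $j[t]\in M$, and so $j$ maps $N$ into $M$. Since $M$ and $N$ are closed under products and subsets, the function $j\res t\subseteq t\times j[t]$ belongs to $N$, and belongs to $M$ if $t$ does. Consequently the formula
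\begin{quote}
there is a function $f$ with transitive domain such that $f(x)=u$ and $f(y)=\{\omega\}\cup f[y]$ for all $y$ in its domain
\end{quote}
defines $j$ in $N$ and defines $j\res M$ in $M$. Also $N$ defines $M$, as the class of sets with thin transitive closure. This gives hypothesis (a) of lemma \ref{lem:criterion}.

For (b), take $D=j[N]$ and $\pi=j^{-1}$. The relation $\pi(a)\in\pi(b)$ is just $a\in b$, and we have seen that $M$ defines $\pi(a)=x$. It remains to define $D$. We claim that it is the union of those $w\in M$ such that
\[
\omega\in v\quad\text{and}\quad v\setminus\{\omega\}\subseteq w\qquad\text{for all }v\in w.
\]
For $x\in N$, the set $w=j[\TC(\{x\})]$ has this property and contains $j(x)$. Conversely, if $w$ has the property, then by $\in$-induction each $v\in w$ equals $j(x)$ for $x=\{y\mid j(y)\in v\}$, and $x\in N$ because $v\in N$. So lemma \ref{lem:criterion} applies.
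\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Z}]
For $N=V$, the preceding arguments are proofs in $\ZF$ about classes given by fixed formulas. They therefore apply inside every model of $\ZF$, well founded or not, which gives (1). Taking $N=V_{\omega^2}$ gives (2), since $\tau$ distinguishes the two models. Lemma \ref{lem:theories}, applied to this pair and the theories $\Z+\neg\tau$ and $\Z+\tau$, gives (3).
\end{proof}

\section{Final remarks}

Both halves of the proof have the same form: a model defines an injection into a submodel, and the submodel holds codes for the whole. Because no parameters are used, both $\ZFCm$ and $\Z$ have distinct computably axiomatized extensions that are synonymous. For $\Z$, one of the two can be $\ZF$ itself, since for $N=V$ the axioms that lemma \ref{lem:theories} adds to $T=\ZF$ are already theorems of $\ZF$.

As a consistency statement, theorem \ref{thm:forcing} is not claimed to be new. Lightface projective well-orders are known to be compatible even with $\mathrm{MA}+\neg\mathrm{CH}$, by S.~D.~Friedman's refinement \cite{Friedman} of Harrington's theorem. Our construction yields neither Martin's axiom, which fails because some $B_\alpha$ remain nonmeager, nor the $\Delta^1_3$ bound of those results. The Main Theorems ask for neither, and giving them up is what makes the direct argument possible.

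\end{document}
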